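\documentclass[a4paper,11pt]{article}
\usepackage{geometry,amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cC}{\mathcal C}

\begin{document}

\title{Quantum gauge theory on $\rho$-Minkowski:\\ one-loop renormalization and vacuum instability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $U(N)$ gauge theory on the $\rho$-Minkowski space-time is studied in Euclidean signature, non-planar contributions included. Its tadpole is shown to vanish to all orders. All one-loop ultraviolet divergences in an arbitrary gauge field background are determined. The only logarithmic one renormalizes the coupling, and the pure gauge theory is asymptotically free. The non-planar vacuum polarization is computed exactly in $\rho$. It has double poles at $\rho p_0=2\pi m$, with coefficient $n_B-(-1)^m n_F$, where $n_B$ and $n_F$ count the bosonic and fermionic polarizations. The classical vacuum is therefore unstable at one loop for any number of minimally coupled adjoint scalars and fermions. In contrast with the Moyal case, this includes the $\mathcal N=4$ field content. A modified fermion coupling which removes all the double poles is given.
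\end{abstract}

\section{Introduction}

Quantum space-times are studied as possible effective descriptions of Quantum Gravity, and a candidate is of physical use only if it supports gauge fields. Classical gauge actions are available on many of these spaces \cite{review}. Their quantum corrections are much less understood, except on the Moyal space. There, the planar one-loop divergences renormalize the coupling \cite{martin}, while non-planar graphs produce an infrared pole in the photon self-energy \cite{pole}. The coefficient of this pole is the number of bosonic minus fermionic adjoint polarizations. It destabilizes the vacuum of the pure gauge theory and is cancelled by supersymmetry \cite{ruiz,tachyon}.\\

The $\rho$-Minkowski space-time \cite{luk} is the Lie-algebraic deformation
\begin{equation}
[x_0,x_1]=i\rho x_2,\qquad [x_0,x_2]=-i\rho x_1,\qquad [x_1,x_2]=0,\label{algebra}
\end{equation}
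with $x_3$ central and $\rho>0$ a length. A gauge theory on this space was built in \cite{MW} from the star-product of \cite{HW} and a twisted differential calculus. Its one-loop analysis in \cite{W} stops at the 1-point function, which is reported to be proportional to a function $\lambda$ entering the gauge condition. That work raises the possibility of a vacuum instability, as for $\kappa$-Minkowski \cite{kappa}, and asks whether the tadpole can be avoided on some deformation of the Minkowski space.

Gauge actions for \eqref{algebra} have also been obtained from D-branes in a Melvin universe \cite{HT} and from a Drinfeld twist \cite{DKS,MvT}; see \cite{BM} for recent developments. In the twist framework, planar graphs are known to equal the undeformed ones up to twists of the external legs \cite{MvT}. To our knowledge, non-planar graphs have been computed only for scalar fields \cite{DKKLV,HW,BDS}. They give an additional logarithmic divergence in the quartic theory \cite{DKKLV}, and singularities on the lattice $\rho p_0\in2\pi\mathbb Z$, called periodic UV/IR mixing in \cite{BDS}.\\

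This paper carries the analysis of \cite{W} from the 1-point function to the divergences of all one-loop $n$-point functions and to the complete one-loop 2-point function, for the group $U(N)$ and with adjoint matter. Section \ref{s2} rewrites the model in the angular momentum basis. Section \ref{s3} shows that the tadpole vanishes at every loop order. Section \ref{s4} determines the one-loop divergences, the result being \eqref{main1}. Section \ref{s5} gives the exact polarization \eqref{exact} and its singularities \eqref{main2}, and shows that the vacuum is unstable in infinitely many bands of momenta, whatever the numbers of scalars and fermions. Section \ref{s6} discusses the scope of the results.

\section{Star-product and gauge theory in the angular momentum basis}\label{s2}

We work in Euclidean signature. Write $x=(x_0,\mathbf x)$, let $(r,\varphi)$ be polar coordinates in the $(x_1,x_2)$ plane, and let $e_r,e_\varphi$ be the associated unit vectors. We call $r=0$ the axis. Set $P_\mu=-i\partial_\mu$, and let $J=-i\mathcal L_{\partial_\varphi}$ be the total angular momentum, which acts on tensors and spinors by the Lie derivative.

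A field has \emph{weight} $w=(p,n)$ if $P_0=p$ and $J=n$ on it. A Schwartz tensor field with values in the $N\times N$ matrices decomposes as
\begin{equation}
a=\int_w a_w,\qquad \int_w:=\sum_{n\in\mathbb Z}\int\frac{dp}{2\pi},\qquad \int d^4x\ ab=\int_w\int d^3x\ a_wb_{-w}.
\end{equation}
Here $e^{-ipx_0}a_w$ is a Schwartz function of $(p,\mathbf x)$ which decays rapidly with $n$.

On functions, the star-product and involution of \cite{HW,W} become
\begin{equation}
a_w\star_\rho b_{w'}=e^{i\rho pn'}a_wb_{w'},\qquad a_w^\dag=e^{i\rho pn}\,\overline{a_w},\label{old}
\end{equation}
where the orientation is fixed by \eqref{algebra} and the bar includes matrix transposition. The Leibniz rule is $P_\mu(a\star_\rho b)=P_\mu a\star_\rho b+\cE_{(\mu)}a\star_\rho P_\mu b$ for $\mu=0,3,\pm$, where $P_\pm=P_1\pm iP_2$, $\cE_{(0)}=\cE_{(3)}=1$ and $\cE_{(\pm)}=e^{\mp i\rho P_0}$. With the twists labelled in this way, the curvature, gauge transformations and hermiticity conditions of \cite{MW,W} are
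\begin{gather}
P_\mu A_\nu-P_\nu A_\mu+(\cE_{(\nu)}A_\mu)\star_\rho A_\nu-(\cE_{(\mu)}A_\nu)\star_\rho A_\mu,\label{oldF}\\
A^g_\mu=(\cE_{(\mu)}g^\dag)\star_\rho(A_\mu\star_\rho g+P_\mu g),\qquad A_\pm^\dag=\cE_{(\pm)}A_\mp,\qquad A_{0,3}^\dag=A_{0,3}.\label{oldg}
\end{gather}

The twists disappear when \eqref{old} is applied to whole tensors. Indeed, if a 1-form $b$ has weight $(p',n')$, its component $b_\pm$ is a function of weight $(p',n'\pm1)$. Hence $(\cE_{(\nu)}a_\mu)\star_\rho b_\nu$ is the $\mu\nu$ component of the tensor $a\star_\rho b$. For the same reason, the hermiticity conditions say that $A^\dag=A$ as a tensor.

Now apply to all tensors the unitary map $T=e^{-i\rho P_0J/2}$; its analog for functions appears in \cite{fabiano}. It commutes with the gradient. By \eqref{old}, $T(a^\dag)=\overline{Ta}$ and $T(a\star_\rho b)=Ta*Tb$, where
\begin{equation}
a_w*b_{w'}=e^{\frac{i\rho}{2}(pn'-p'n)}\,a_w\otimes b_{w'}.\label{new}
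\end{equation}
Renaming $TA$ as $A$, the potential is an ordinary Hermitian 1-form, \eqref{oldF} turns into $-iF_{\mu\nu}$, and the action is
\begin{equation}
S_\rho=\frac1{4G^2}\int d^4x\ \tr F_{\mu\nu}F_{\mu\nu},\qquad F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu+i[A_\mu,A_\nu]_*.\label{action}
\end{equation}
The model of \cite{MW,W} is thus the case $N=1$ of the twist-deformed Yang--Mills theory of \cite{HT,DKS,MvT}.

From now on indices are abstract: $A_\mu*A_\nu$ denotes a component of the tensor $A*A$. Gradients, contractions and permutations of indices preserve weights. Therefore $\partial_\mu$ obeys the ordinary Leibniz rule, $\int\tr$ is cyclic, $\int a*b=\int ab$, and the usual algebraic manipulations of Yang--Mills theory are valid. We set $D_\mu=\partial_\mu+i[A_\mu,\cdot\,]_*$.\\

The product \eqref{new}, which extends to spinors $\psi$, has a geometric form:
\begin{equation}
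a_w*\psi=a_w\,\cS_w^{1/2}\psi,\qquad \psi*a_w=(\cS_w^{-1/2}\psi)\,a_w,\qquad \cS_w^s=e^{is\rho(pJ-nP_0)}.\label{screw}
\end{equation}
The operators $\cS_w^s$ commute with the gradient and fix every tensor of weight $\pm w$. On fields in a representation $V$ of $\mathrm{Spin}(4)$, $\cS_w$ is the screw motion
\begin{equation}
(\cS_w\psi)(x)=U_\theta\,\psi(\sigma x),\qquad \sigma:(x_0,\varphi)\mapsto(x_0-\rho n,\varphi+\theta),\qquad\theta=\rho p.
\end{equation}
We denote by $R$ the linear part of $\sigma$. The matrix $U_\theta$ represents $R^{-1}$ on $V$ and is continuous in $\theta$, so that $U_{2\pi}=-1$ on spinors. Non-planar graphs will be governed by the displacement
\begin{equation}
\eta=x-\sigma^{-1}x=-\rho n\,e_0+r(1-\cos\theta)\,e_r+r\sin\theta\,e_\varphi,\qquad \eta^2=\rho^2n^2+4r^2\sin^2\tfrac\theta2.\label{eta}
\end{equation}
It vanishes only for $n=0$, and then either on the axis or at the \emph{resonances} $\theta\in2\pi\mathbb Z$.

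\section{The tadpole to all orders}\label{s3}

Consider the pure gauge theory with the BRST-exact gauge fixing
\begin{equation}
S=S_\rho+\frac1{G^2}\int d^4x\ \tr\Big(iB(\partial_\mu A_\mu-\lambda)+\frac\alpha2B^2-\overline C\,\partial_\mu D_\mu C\Big),\label{gf}
\end{equation}
where $B$ is the multiplier field. For $\alpha=0$, this imposes the gauge condition of \cite{W}, up to a redefinition of $\lambda$. We regularize by multiplying the propagators by a cut-off function of $k^2$; any regularization with the symmetries used below would do.

\emph{For all $N$, $\alpha$ and $\lambda$, the one-particle irreducible 1-point function of $A$ vanishes at every loop order.}\\

Indeed, $\lambda$ occurs in \eqref{gf} only in a term linear in the fields. Such a term cannot enter an irreducible loop graph, so we may set $\lambda=0$.

Let $\kappa_0$ and $\kappa_2$ be the reflections of $x_0$ and of $x_2$. They change the weight $(p,n)$ into $(-p,n)$ and $(p,-n)$ respectively, and so invert the phase in \eqref{new}. Combined with matrix transposition, they reverse the order of products. Hence the maps
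\begin{equation}
\Theta_j:X\mapsto-(\kappa_j^*X)^{\mathrm T},\qquad X=A,B,C,\overline C,\qquad j=0,2,
\end{equation}
preserve the bracket $[\,,]_*$ and the pairing $\int\tr XY$. They are symmetries of the regularized theory, analogous to the combined discrete symmetries of Moyal electrodynamics \cite{CPT}. Constant $U(N)$ transformations, translations of $x_0$ and rotations about the axis are symmetries as well.

The 1-point function is therefore the unit matrix times a distribution $j_\mu$ which is independent of $x_0$ and rotation invariant. Invariance under $\Theta_0$ gives $j_1=j_2=j_3=0$. Invariance under $\Theta_2$ makes $j_0$ odd in $x_2$. But a rotation invariant scalar distribution is even in $x_2$, so $j_0=0$.\\

Reducible graphs ending on the source $\lambda$ do not vanish. For $\alpha=0$ they must reproduce $\langle\partial_\mu A_\mu\rangle=\lambda$, which already holds in free Maxwell theory. A 1-point function proportional to $\lambda$ thus reflects the gauge condition and does not decide the question of stability.

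\section{One-loop divergences on $\rho$-Minkowski}\label{s4}

We now add $n_s$ real scalars and $n_f$ Majorana fermions, massless and minimally coupled through $D_\mu$. The $\mathcal N=4$ content is $(n_s,n_f)=(6,4)$. Only $A$ is given a background value, so Yukawa and scalar couplings play no role at one loop.

In the background Feynman gauge \cite{abbott}, the fluctuation operators are
\begin{equation}
\Delta_V=-D^2-\Sigma^{\mu\nu}[F_{\mu\nu},\cdot\,]_*,
\end{equation}
and the one-loop effective action is
\begin{equation}
\Gamma_1[A]=-\frac12\int\frac{dt}t\,K(t),\qquad K(t)=\sum_V\omega_V\Tr\big(e^{-t\Delta_V}-e^{t\partial^2}\big).\label{gamma}
\end{equation}
The data are listed below. The $-2$ accounts for the ghosts, and $c_V$ is defined by $\tr_V(\Sigma\cdot f)(\Sigma\cdot f')=c_Vf_{\mu\nu}f'_{\mu\nu}$ for 2-forms $f,f'$.
\begin{center}
\begin{tabular}{l|ccccc}
$V$&$\omega_V$&$\dim V$&$\Sigma\cdot f$&$c_V$&$\tr_VU_\theta$\\\hline
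scalar&$n_s-2$&1&0&0&1\\
vector&1&4&$(2if_{\alpha\beta})$&4&$2+2\cos\theta$\\
spinor&$-n_f/2$&4&$\frac i2\gamma_\mu\gamma_\nu f_{\mu\nu}$&2&$4\cos\frac\theta2$
\end{tabular}
\end{center}
Write $\str=\sum_V\omega_V\tr_V$ and
\begin{equation}
\chi(\theta)=\str U_\theta=2\cos\theta+n_s-2n_f\cos\tfrac\theta2.
\end{equation}
For $m\in\mathbb Z$, set
\begin{equation}
\nu_m=\chi(2\pi m)=2+n_s-2(-1)^mn_f,\qquad \beta_m=\frac{11}3-\frac{n_s}6-\frac23(-1)^mn_f.\label{nubeta}
\end{equation}
The number $\beta_m$ is the sum over $V$ of $\omega_V(c_V-\frac16\dim V)$ times the sign $U_{2\pi m}$.\\

\emph{For every Hermitian Schwartz potential $A$, as $t\to0$,}
\begin{equation}
K(t)=\frac{\cW[A]}{\sqrt t}+\frac{N\beta_0}{16\pi^2}\int d^4x\ \tr F_{\mu\nu}F_{\mu\nu}+O\big(\sqrt t\,|\log t|\big),\label{main1}
\end{equation}
\emph{where}
\begin{equation}
\cW[A]=\frac1{8\pi^{5/2}\rho}\sum_{m\in\mathbb Z}\nu_m\int\frac{d^3x}{r}\,\big|e_\varphi\cdot\tr A_{(2\pi m/\rho,\,0)}\big|^2.\label{W}
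\end{equation}
The derivation separates left, right and mixed multiplications, as in \cite{gayral,vassi}. The new part is the control of the mixed terms near the axis and the resonances. Throughout, $t\le1$ and $H_t(x)=(4\pi t)^{-2}e^{-x^2/4t}$.\\

We first need a trace-norm bound. Let $L(a)$ be the left $*$-multiplication by a Schwartz tensor; right multiplications are treated in the same way. By \eqref{screw}, $L(a)$ is bounded. By \eqref{screw} and the orthogonality of different weights, the Hilbert--Schmidt norm of $L(a)h(P)$, for radial $h$, is a constant times $\|a\|_{L^2}\|h\|_{L^2}$.

Let $\varpi=(x_0+i)^{-1}(1+\mathbf x^2)^{-1}$, which is square integrable together with its derivatives. One has $a=a'*\varpi$, where $a'=a*\varpi^{-1}$ is Schwartz. With $Z=(1-t\partial^2)^2$, write
\begin{equation}
L(a)Z^{-2}=\big[L(a')Z^{-1}\big]\big[ZL(\varpi)Z^{-2}\big].
\end{equation}
Both factors have Hilbert--Schmidt norm $O(t^{-1})$, the second one by the Leibniz rule. Thus $\|L(a)Z^{-2}\|_1=O(t^{-2})$.

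Now let $\mathcal O$ be a product of heat operators of total time $t$, of $l$ derivatives, and of at least one multiplication. Commute the derivatives to the heat operator of longest time, which is adjacent to a multiplication, and bound the other factors in operator norm. This gives
\begin{equation}
\|\mathcal O\|_1\le Ct^{-2-l/2}.\label{norm}
\end{equation}

Write $\Delta_V=-\partial^2+\cV$ and expand in the Dyson series, whose $k$-th term is
\begin{equation}
(-1)^k\int_{t_0+\dots+t_k=t}e^{t_0\partial^2}\cV e^{t_1\partial^2}\cdots\cV e^{t_k\partial^2}.\label{dyson}
\end{equation}
One has $\|\cV e^{t\partial^2}\|\le Ct^{-1/2}$ and $\|\cV e^{t\partial^2}\|_1\le Ct^{-5/2}$, and the same for the adjoints. Using the trace norm on the longest factor bounds \eqref{dyson} by $C'^k(k+1)^2t^{k/2-2}/\Gamma(\frac k2+1)$. The terms with $k\ge5$ therefore add up to $O(\sqrt t)$.

In the remaining terms, move the heat operators to the right with
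\begin{equation}
e^{t\partial^2}X=Xe^{t\partial^2}+\int_0^tdt'\,e^{t'\partial^2}[\partial^2,X]\,e^{(t-t')\partial^2}.
\end{equation}
Call the dimension $d$ of a term the number of its factors $A$ plus the number of derivatives acting on them. Each commutator raises $d$. A term with $l$ other derivatives carries $(d+l)/2$ time integrations, so by \eqref{norm} its trace is $O(t^{d/2-2})$, and the terms with $d\ge5$ can be dropped. Up to $O(\sqrt t)$, $K(t)$ is thus a finite linear combination of terms
\begin{equation}
t^{(d+l)/2}\,\Tr\big[\psi\mapsto\cC(a*\partial^le^{t\partial^2}\psi*b)\big],\qquad d\le4,\quad d+l\ \text{even}.\label{terms}
\end{equation}
Here $a$ and $b$ are $*$-monomials in $A$ and its derivatives, and $\cC$ is an invariant contraction of the tensor indices with values in $\mathrm{End}\,V$.\\

The planar terms are those with $a=1$ or $b=1$. For $b=1$, only the weight $0$ part of $a$ survives the integration over the diagonal, and the trace in \eqref{terms} is $N\int d^4x\,\tr_V\cC(\tr a\otimes\partial^lH_t(0))$. This is $N$ times the expression met in ordinary gauge theory for a field in the fundamental representation. Its reduction to heat coefficients uses only the Leibniz rule, integration by parts and cyclicity, which all hold here.

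For an operator $-D^2-E$ with curvature $\Omega_{\mu\nu}$ on $\mathbb R^4$, the terms with $1\le d\le4$ add up to $(4\pi)^{-2}\int\tr(t^{-1}E+\frac12E^2+\frac1{12}\Omega_{\mu\nu}\Omega_{\mu\nu})$ \cite{manual}. Here $\Omega=iF$ and $\tr_VE=0$. The terms with $a=1$ contribute equally, so the planar terms give
\begin{equation}
\frac{2N}{16\pi^2}\sum_V\omega_V\Big(\frac{c_V}2-\frac{\dim V}{12}\Big)\int d^4x\ \tr F_{\mu\nu}F_{\mu\nu}.
\end{equation}
This is the second term of \eqref{main1}, as expected from planar equivalence \cite{MvT}.\\

In the non-planar terms, both $a$ and $b$ contain $A$, so $d\ge2$. The diagonal of the kernel built from $a_w$ and $b_{w'}$ has weight $w+w'$, hence only $w'=-w$ contributes. By \eqref{screw}, $a_w*\psi*b_{-w}=a_w(\cS_w\psi)b_{-w}$. The trace in \eqref{terms} is therefore
\begin{equation}
I_l(t)=\int_w\int d^3x\ \tr_V\Big[\cC\big(\tr a_w\otimes(\partial^lH_t)(\eta)\otimes\tr b_{-w}\big)U_\theta\Big].\label{master}
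\end{equation}
The weights with $n\ne0$ are exponentially suppressed, since then $|\eta|\ge\rho$. For $n=0$, write $\theta=2\pi m+\ve$ with $|\ve|\le\pi$. From \eqref{eta},
\begin{equation}
|\eta|\ge\tfrac2\pi r|\ve|,\qquad|\eta-\ve re_\varphi|\le\tfrac12r\ve^2.
\end{equation}
In the bounds below we omit a factor which decays rapidly in $m$ and $\mathbf x$.

The integrand of \eqref{master} is bounded by $Ct^{-2-l/2}e^{-c\ve^2r^2/t}$. The $\ve$-integral of the Gaussian is at most $C\sqrt t/r$, which is locally integrable in $\mathbf x$. So $I_l=O(t^{-(3+l)/2})$, and the terms with $d=4$ are $O(\sqrt t)$.

For $d=3$, $l$ is odd. Replace $\eta$ by $\ve re_\varphi$ in $\partial^lH_t$, and $\ve$ by $0$ in the other factors. The new integrand is odd in $\ve$ and integrates to zero. The error is at most $Ct^{-2-l/2}|\ve|e^{-c\ve^2r^2/t}$, and
\begin{equation}
\int_{-\pi}^\pi d\ve\,|\ve|\,e^{-c\ve^2r^2/t}\le C\min(1,t/r^2),
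\end{equation}
whose integral against $r\,dr$ is $O(t|\log t|)$. The terms with $d=3$ are thus $O(\sqrt t\,|\log t|)$.

For $d=2$, set $\mathcal A_\mu=[A_\mu,\cdot\,]_*$. The relevant part of \eqref{dyson} is $-(t\mathcal A^2+2t^2\mathcal A_\mu\mathcal A_\nu\partial_\mu\partial_\nu)e^{t\partial^2}$, and its mixed part is
\begin{equation}
\psi\mapsto A_\mu*\big((2t\delta_{\mu\nu}+4t^2\partial_\mu\partial_\nu)e^{t\partial^2}\psi\big)*A_\nu.
\end{equation}
Since $(2t\delta_{\mu\nu}+4t^2\partial_\mu\partial_\nu)H_t(\eta)=\eta_\mu\eta_\nu H_t(\eta)$, it contributes to $K(t)$ the amount
\begin{equation}
\int_w\int d^3x\ \chi(\theta)\,H_t(\eta)\,|\eta\cdot a|^2,\qquad a=\tr A_w.\label{d2}
\end{equation}
For $n=0$, $a$ is a smooth rotation invariant 1-form. Its components $a_r=e_r\cdot a$ and $a_\varphi=e_\varphi\cdot a$, and their $p$-derivatives, are therefore $O(r)$.

As $H_t(\eta)$ is even in $\ve$, only the even part of $\chi|\eta\cdot a|^2$ contributes. This part is $\nu_mr^2\ve^2|a_\varphi|^2_{\ve=0}+O(r^4\ve^4)$. Keep its first term, replace $H_t(\eta)$ by $H_t(\ve re_\varphi)$, and extend the $\ve$-integral to $\mathbb R$. Each of these three steps costs at most
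\begin{equation}
Ct^{-2}\int_{\mathbb R}d\ve\ r^4\ve^4e^{-c\ve^2r^2/t}=C'\sqrt t/r,
\end{equation}
which integrates to $O(\sqrt t)$. Finally, $dp=d\ve/\rho$ and $\int d\ve\,r^2\ve^2e^{-r^2\ve^2/4t}=4\sqrt\pi\,t^{3/2}/r$ turn \eqref{d2} into $\cW/\sqrt t$. This completes the derivation of \eqref{main1}.\\

With the cut-off $t\ge\Lambda^{-2}$ and any fixed infrared cut-off in \eqref{gamma}, one obtains
\begin{equation}
\Gamma_1[A]=-\Lambda\,\cW[A]-\frac{N\beta_0}{16\pi^2}\log\frac\Lambda\mu\int d^4x\ \tr F_{\mu\nu}F_{\mu\nu}+\text{finite}.
\end{equation}
The non-local functional $\cW$ is invariant under $\delta A=Dc$. Indeed, at total weight $(2\pi m/\rho,0)$ the two orderings in $\tr[A,c]_*$ carry the same phase, and $e_\varphi\cdot\partial c$ vanishes. Being a power divergence, it is absent in zeta regularization. In that scheme, a renormalization of $G$ makes all one-loop background gauge field amplitudes ultraviolet finite, and
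\begin{equation}
\mu\frac{dG}{d\mu}=-\frac{N\beta_0}{8\pi^2}\,G^3.
\end{equation}
For the model of \cite{MW,W}, the right-hand side is $-11G^3/24\pi^2$.

Two obstructions known in related models are therefore absent. The first is the non-planar divergence which fixed points cause in scalar theories \cite{gayral,DKKLV}. Here the factor $|\eta\cdot a|^2=O(r^4)$ in \eqref{d2} removes it. The second is the non-planar divergence of the $U(1)$ sector on a degenerate Moyal space \cite{strel}. It has no logarithmic counterpart here, although the Poisson tensor of \eqref{algebra} is also degenerate.

\section{Vacuum polarization and instability of the vacuum}\label{s5}

In the planar terms quadratic in $A$, the screw operators of the two vertices cancel. What remains is the ordinary transverse and logarithmic self-energy, whose coefficient is fixed by \eqref{main1}. Defining $G$ by subtraction at $k^2=\mu^2$, the quadratic part of $S_\rho+\Gamma_1$ is
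\begin{equation}
\Gamma^{(2)}[A]=\int d^4x\ \tr\,(dA)_{\mu\nu}\Big(\frac1{4G^2}+\frac{N\beta_0}{32\pi^2}\log\frac{-\partial^2}{\mu^2}\Big)(dA)_{\mu\nu}+\int_w\Pi_w[\tr A_w].\label{quad}
\end{equation}
We use this formula only for potentials whose $n=0$ part vanishes near the resonances. For these $\cW=0$, so the treatment of the power divergence is immaterial.

Let $a$ be a complex 1-form of weight $w$, let $f=da$, and set $v(a)=-i(\partial_\mu\circ a_\mu+a_\mu\partial_\mu)-\Sigma\cdot f$. By \eqref{screw}, the mixed terms of second order in \eqref{dyson} give
\begin{gather}
\Pi_w[a]=-\frac12\int_0^\infty\frac{dt}t\,k_w(t),\label{Pi}\\
k_w(t)=\sum_V\omega_V\Tr'\Big[\Big(2t|a|^2e^{t\partial^2}-t^2\int_0^1ds\ v(a)\,e^{st\partial^2}v(\bar a)\,e^{(1-s)t\partial^2}\Big)\cS_w\Big],\label{k}
\end{gather}
where $\Tr'$ is the trace per unit length in $x_0$. Set $\tau=s(1-s)t$, $\bar a_\tau=e^{\tau\partial^2}\bar a$, $\bar f_\tau=d\bar a_\tau$ and
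\begin{equation}
M=1-s-sR,\qquad\mathcal X=\tfrac12(1+R)\eta-tM\partial_y,\qquad\mathcal Y=\eta-t(1-2s)\partial_y.
\end{equation}

\emph{The non-planar polarization is given, exactly in $\rho$, by \eqref{Pi} with}
\begin{align}
k_w(t)=\int d^3x\,H_t(\eta)&\int_0^1ds\,\Big\{t\chi(\theta)\big[2|a|^2-a\cdot(1+R)\bar a_\tau(y)\big]\nonumber\\
&+\str\big[(a\cdot\mathcal X+it\Sigma\cdot f)\big(\mathcal Y\cdot\bar a_\tau(y)+it\Sigma\cdot\bar f_\tau(y)\big)U_\theta\big]\Big\}_{y=x-s\eta},\label{exact}
\end{align}
\emph{where $a$, $f$ and $\eta$ are evaluated at $x$.}\\

To see this, note that the first term of \eqref{k} gives the term $2t\chi|a|^2$ directly. The second is an integral over the positions $x$, $y$ of the two vertices, joined by
\begin{equation}
H_{st}(x-y)\,H_{(1-s)t}(\sigma y-x)=H_t(\eta)\,H_\tau(z),\qquad z=y-x+s\eta.
\end{equation}
At each vertex, the derivative in $v$ acts as the difference of the derivatives of the two heat kernels. This produces the factors $-ia(x)\cdot X$ and $-i\bar a(y)\cdot Y$, with
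\begin{equation}
X=-\frac{(1+R)\eta}{2t}+\frac{Mz}{2\tau},\qquad Y=-\frac\eta t+\frac{(1-2s)z}{2\tau}.
\end{equation}
When both derivatives are present they may act on the same kernel, and $X_\mu Y_\nu$ is replaced by $X_\mu Y_\nu-(1-s+sR)_{\mu\nu}/2\tau$.

Gaussian integration by parts in $z$ replaces $z/2\tau$ by $\partial_y$ and adds $(1-2s)M_{\mu\nu}/2\tau$ to $X_\mu Y_\nu$. The two extra terms combine into
\begin{equation}
\frac{(1-2s)M-(1-s+sR)}{2\tau}=-\frac{1+R}t.
\end{equation}
The remaining $z$-integral turns $\bar a$ into $\bar a_\tau(x-s\eta)$, and multiplying by $-t^2$ gives \eqref{exact}.

The Ward identity provides a check. If $\bar a$ is replaced by $dc$, with $c$ of weight $-w$, then $\mathcal Y\cdot\bar a_\tau=-\frac d{ds}c_\tau(x-s\eta)$, and the two lines of \eqref{exact} cancel after an integration by parts in $s$.\\

Write the braces in \eqref{exact} as $Q_0+tQ_1+t^2Q_2$, according to the explicit powers of $t$. Then $Q_2$ is bounded and
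\begin{equation}
Q_0=\tfrac12\chi\,\big(a\cdot(1+R)\eta\big)(\eta\cdot\bar a_\tau),\qquad Q_1=\chi\big[2|a|^2-a\cdot(1+R)\bar a_\tau\big]+O(|\eta|).\label{Q}
\end{equation}
It follows that \eqref{Pi} converges unless $n=0$ and $\theta\in2\pi\mathbb Z$. Indeed, $\bar a_\tau$ and its derivatives are $O((1+\tau)^{-3/2})$, so $k_w=O(1/t)$ at large $t$, uniformly in $\theta$. At small $t$, $k_w$ is exponentially small if $n\neq0$. If $n=0$, then $Q_0=O(r^3)$, $Q_1=O(r+t)$ and $H_t(\eta)\le Ct^{-2}e^{-cr^2/t}$, so $k_w=O(\sqrt t)$.

We now turn to the resonances.\\

\emph{Let $a=e^{ipx_0}u(\mathbf x)$, where $u$ is a smooth rotation invariant 1-form with compact support away from the axis. Let $\rho p=2\pi m+\ve$. As $\ve\to0$,}
\begin{equation}
\Pi_{(p,0)}[a]=-\frac{\nu_m}{2\pi^2\ve^2}\int d^3x\,\frac{|a_\varphi|^2}{r^2}+\frac{\beta_m}{16\pi^2}\log\frac1{|\ve|}\int d^3x\ f_{\mu\nu}\bar f_{\mu\nu}+O(1).\label{main2}
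\end{equation}

The region $t\ge1$ contributes $O(1)$, so let $t\le1$. Since $a$ is invariant under all rotations, \eqref{k} and \eqref{exact} make sense and agree with $\theta$ independent of $p$. We vary $\theta$ at fixed $a$; the estimates are uniform for bounded $p$.

Each $V$ carries a non-degenerate invariant bilinear form. Transposition with respect to it changes the sign of $v(a)$ and of $v(\bar a)$, fixes the heat operators and inverts $\cS_w$. Together with $s\to1-s$, this shows that \eqref{k} is even in $\theta$. It is also $4\pi$-periodic, hence even in $\ve$. Since $H_t(\eta)$ is even in $\ve$, we may replace each $Q_j$ by its even part.

The $Q_j$ are smooth in $\ve$ and $\tau\ge0$. By \eqref{Q}, $Q_0$ is divisible by $\ve^2$, and $Q_1$ vanishes at $\ve=\tau=0$. Taylor's formula then gives, for the even part of the $s$-integral in \eqref{exact},
\begin{equation}
\nu_mr^2\ve^2|a_\varphi|^2+t^2q(\mathbf x)+O(\ve^4+\ve^2t+t^3).\label{taylor}
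\end{equation}
The function $q$ is found by setting $\eta=0$ and $R=1$. Using $\tr_V\Sigma=0$ and $\int_0^12s(1-s)\,ds=\int_0^1(1-2s)^2ds=\frac13$, one gets
\begin{equation}
q=\frac{\nu_m}3\,a_\mu(\partial_\mu\partial_\nu-\delta_{\mu\nu}\partial^2)\bar a_\nu-\str\big[(\Sigma\cdot f)(\Sigma\cdot\bar f)U_{2\pi m}\big],
\end{equation}
so that $\int d^3x\,q=-\beta_m\int d^3x\,f_{\mu\nu}\bar f_{\mu\nu}$. For $j=0,1,2,3$, the integrals $\int_0^1dt\,t^{j-1}H_t(\eta)$ are respectively
\begin{equation}
\frac1{\pi^2\eta^4}+O(1),\qquad O(\eta^{-2}),\qquad\frac1{16\pi^2}\log\frac1{\eta^2}+O(1),\qquad O(1).
\end{equation}
On the support of $u$, $r$ is bounded above and below, and $\eta^2=r^2\ve^2(1+O(\ve^2))$. The remainder in \eqref{taylor} therefore contributes $O(1)$, and the first two terms give \eqref{main2}.\\

The double pole is negative when $\nu_m>0$. By \eqref{nubeta}, $\nu_m=n_B-(-1)^mn_F$ with $n_B=2+n_s$ and $n_F=2n_f$. In the pure gauge theory $\nu_m=2$ for every $m$. For odd $m$, $\nu_m=n_B+n_F$ is positive for every field content. In particular, the $\mathcal N=4$ content has $\nu_m=0$ for even $m$ and $\nu_m=16$ for odd $m$. The consequence for the vacuum is the following.\\

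\emph{Let $m\ge0$ satisfy $\nu_m>0$, and let $0<c<\sqrt{N\nu_m}/\pi$. There exist $\ve_0>0$ and a real function $u(r,x_3)$, smooth and with compact support away from the axis, such that for every $G>0$,}
\begin{equation}
\Gamma^{(2)}[A]<0\qquad\text{for}\qquad A=h(x_0)\,u(r,x_3)\,e_\varphi\,\mathbb I_N,\label{main3}
\end{equation}
\emph{whenever $h\neq0$ is a real Schwartz function whose Fourier transform has compact support in the band $0<\big|\rho|p|-2\pi m\big|<\min(cG,\ve_0)$.}\\

Indeed, $\Gamma^{(2)}[A]=\int\frac{dp}{2\pi}|\hat h(p)|^2\gamma(p)$. By \eqref{quad} and \eqref{main2}, near $\rho p=\pm2\pi m$,
\begin{equation}
\gamma(p)=\frac N{2G^2}\int d^3x\Big((\partial_ru)^2+\frac{u^2}{r^2}+(\partial_3u)^2+p^2u^2\Big)-\frac{N^2\nu_m}{2\pi^2\ve^2}\int d^3x\,\frac{u^2}{r^2}+O\big(|\log|\ve||\big),\label{gam}
\end{equation}
with a remainder independent of $G$. Let $\mathcal R$ be the ratio of the first integral to the second, maximized over $|\ve|\le1$. Choose $u=\zeta_1(L^{-1}\log(r/r_0))\,\zeta_2(x_3)$, with fixed bump functions $\zeta_1,\zeta_2$ and $\zeta_1$ supported in $(-1,0)$. Then $\mathcal R=1+O(L^{-2})+O(r_0^2)$, so for large $L$ and small $r_0$ one has $c^2\mathcal R<N\nu_m/\pi^2$. Fix such a $u$. In the band, $G^{-2}<c^2/\ve^2$, hence
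\begin{equation}
\gamma(p)\le\frac N{2\ve^2}\Big(c^2\mathcal R-\frac{N\nu_m}{\pi^2}+O\big(\ve^2|\log|\ve||\big)\Big)\int d^3x\,\frac{u^2}{r^2}.
\end{equation}
This is negative for $|\ve|$ below some $\ve_0$, which proves \eqref{main3}.

The modes \eqref{main3} are transverse and have non-zero field strength. By \eqref{gam}, $\gamma(p)\to-\infty$ at the resonance, so no finite local counterterm restores positivity. The constant $\sqrt{N\nu_m}/\pi$ is optimal for modes of this form with a fixed profile. Indeed, the first integral in \eqref{gam} exceeds the second, so for any larger $c$ one has $\gamma>0$ at $|\ve|=cG$ when $G$ is small.\\

The fermions fail to cancel the odd poles because $U_{2\pi}=-1$ on spinors, and this indicates a remedy. Take $n_f$ even and group the fermions into Dirac fields. Replace $J$ by $J+Q$ in the definition of the weights, with $Q=\pm\frac12$ on a Dirac field and its conjugate and $Q=0$ on the bosons. The fermions are then dipoles in the sense of \cite{dipole}, of length $\rho/2$ along $x_0$. The phase in \eqref{new} is still bilinear in conserved weights, so associativity and gauge invariance are preserved, and \eqref{algebra} is unchanged.

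The only change in Sections \ref{s4} and \ref{s5} is $U_\theta\to U_\theta e^{i\theta Q}$, where $V$ now comprises a Dirac field and its conjugate and so still has an invariant bilinear form. One finds
\begin{equation}
\chi(\theta)=2\cos\theta+n_s-2n_f\cos^2\tfrac\theta2,\qquad U_{2\pi}=1.
\end{equation}
Hence \eqref{main1} and \eqref{main2} hold with $\nu_m=\nu_0$ and $\beta_m=\beta_0$ for all $m$. \emph{With this coupling and $n_B=n_F$, as for the $\mathcal N=2$ and $\mathcal N=4$ contents, the power divergence $\cW$ and all the double poles in \eqref{main2} vanish.}

\section{Discussion and outlook}\label{s6}

The question of \cite{W}, whether a gauge theory on a deformed Minkowski space can be free of tadpoles, is answered positively by $\rho$-Minkowski itself. The one-loop ultraviolet behaviour of this theory is also better than that of the quartic scalar theory on the same space. Its classical vacuum is nevertheless not a local minimum of the one-loop effective action, and this first shows up in the 2-point function. Our arguments rely on the cyclicity of the integral and on a deformation by isometries. They do not apply to $\kappa$-Minkowski, and say nothing about the tadpole of \cite{kappa}.\\

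The pole at $m=0$ is the Moyal pole of \cite{pole}, with the position-dependent displacement $\rho p_0r\,e_\varphi$. The poles at $m\neq0$ lie on the lattice found for scalar fields in \cite{DKKLV,BDS}. Their alternating coefficients have no counterpart in the Moyal $U(N)$ theory. The closest results known to us concern Moyal quiver theories, where the coefficient depends on the orbifold sector \cite{ALU}, and closed strings in Melvin backgrounds, where a rotation by $2\pi$ connects type II to the tachyonic type 0 theory \cite{melvin}.

It was observed in \cite{HT} that the deformation breaks supersymmetry, although the Coulomb branch appears to remain flat at large $N$ and strong coupling. Equation \eqref{main3} shows that at weak coupling the breaking destabilizes the trace part of the gauge field. For a supersymmetric field content, the first of these bands lies at $|p_0|\simeq2\pi/\rho$, so it would be outside the range of an effective theory cut off well below $1/\rho$.\\

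Some limitations should be kept in mind. Except for Section \ref{s3}, the results hold at one loop and for external gauge fields. They concern the standard quantization used in \cite{W}. Braided and covariant quantizations \cite{BDS,HM} define different theories.

The estimates were carried out in the background Feynman gauge. Power counting indicates that the double pole does not depend on the gauge parameter $\alpha$, as is known in the Moyal case \cite{ruiz}. Indeed, it comes from the leading behaviour at large loop momentum $k$, which is governed by the second derivative of $\log\det[k^2\delta_{\mu\nu}-(1-\alpha^{-1})k_\mu k_\nu]=4\log k^2-\log\alpha$. We have not estimated the remainders for $\alpha\neq1$.

Finally, for the dipole coupling we have shown that the double poles are absent, which is weaker than positivity of the whole form \eqref{quad}. Establishing this positivity, and finding the state into which the modes \eqref{main3} drive the minimally coupled theory, are the natural next problems.

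\end{document}
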